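\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\SetKwProg{Procedure}{Procedure}{}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\OPT}{\mathrm{opt}}
\newcommand{\Alg}{\textnormal{\textsc{Alg}}}
\newcommand{\Rec}{\textnormal{\textsc{Rec}}}
\newcommand{\MWC}{\textnormal{\textsc{MWC}}}
\newcommand{\Fold}{\textnormal{\textsc{Fold}}}

\title{Average Sensitivity of Dynamic Programming: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algorithm has small average sensitivity if deleting a random element of its input changes few elements of its output.
Kumabe and Yoshida [SODA'22] obtained such algorithms for many dynamic programming problems from one theorem: the maximum weight chain problem on a transitive directed acyclic graph with $N$ vertices has a $(1-\delta)$-approximation algorithm with average sensitivity $O(\delta^{-1}\log^3 N)$.

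We give a short and elementary proof of this theorem.
Like the original algorithm, ours splits the problem at a random pivot, but we arrange that a deletion can only decrease the unnormalized probability of each pivot.
The stability of the pivot then follows from the inequality $a^p-b^p\leq pa^{p-1}(a-b)$.
The same argument applies to RNA folding, where it reduces the running time from quasi-polynomial to polynomial and the average sensitivity from $O(\delta^{-1}\log^7 n)$ to $O(\delta^{-1}\log^3 n)$.
\end{abstract}

\section{Introduction}

Dynamic programming (DP) is the standard way to align two texts, to schedule intervals, and to predict how an RNA molecule folds.
In these tasks the input is often noisy or under revision, and a user would like a small edit to leave most of the answer intact.
An exact algorithm cannot promise this.
If two disjoint solutions are nearly tied, then one missing element may force it to exchange one for the other.

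The \emph{average sensitivity} of Varma and Yoshida~\cite{VY} measures this effect.
For random sets $X$ and $Y$, the \emph{earth mover's distance} $\EM(X,Y)$ is the minimum of $\E|X\triangle Y|$ over all couplings of $X$ and $Y$.
The average sensitivity of a randomized algorithm $\Alg$ on an input set $V$ is the mean of $\EM(\Alg(V),\Alg(V\setminus\{i\}))$ over $i\in V$, and an algorithm for which it is small is called \emph{stable on average}.
Kumabe and Yoshida~\cite{KY} showed that many DP problems have stable-on-average approximation algorithms, by reducing them to a single problem on chains.

\subsection{Our Contributions}

We give a simpler proof of the main theorem of~\cite{KY}, and we use the proof to improve the result of that paper on RNA folding.

\subsubsection{Maximum Weight Chain}

Let $G=(V,E,w)$ be a directed acyclic graph (DAG) with vertex weights $w\colon V\to\mathbb{R}_{\geq 0}$.
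We assume that $G$ is \emph{transitive}, that is, $E$ is a strict partial order.
A \emph{chain} is a possibly empty set of pairwise adjacent vertices, and an \emph{antichain} is a set of pairwise nonadjacent vertices.
The \emph{maximum weight chain (MWC) problem} asks for a chain $P$ maximizing $w(P)=\sum_{v\in P}w(v)$.
As in~\cite{KY}, approximation ratios refer to the expected weight of the output.

When $V$ is the state space of a DP, deleting the $i$-th input element removes a whole set $S_i$ of states.
Accordingly, the \emph{average sensitivity with respect to $S_1,\dots,S_n\subseteq V$} is
\begin{align}
    \frac1n\sum_{i=1}^n\EM\bigl(\Alg(G),\Alg(G[V\setminus S_i])\bigr).\label{eq:as}
\end{align}
The algorithm sees only the graph on which it is run.

\begin{theorem}[Kumabe and Yoshida~{\cite[Theorem 1.1]{KY}}]\label{thm:main}
For every $\delta>0$, the MWC problem has a polynomial-time randomized $(1-\delta)$-approximation algorithm whose average sensitivity is $O(K\delta^{-1}\log^3|V|)$ with respect to any antichains $S_1,\dots,S_n$ that cover each vertex at least once and at most $K$ times.
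\end{theorem}

Our proof gives slightly more.
Let $h$ be the largest number of vertices in a chain of $G$.
For \emph{arbitrary} sets $S_1,\dots,S_n$ that cover each vertex at most $K$ times, we show that~\eqref{eq:as} is at most
\begin{align}
    12K\delta^{-1}\lceil\log_2(2|V|+1)\rceil^3\cdot\frac hn.\label{eq:explicit}
\end{align}
The remaining hypotheses of Theorem~\ref{thm:main} serve only to give $h\leq n$.

\subsubsection{Applications}

The results of~\cite[Section 3]{KY} on longest increasing, common and palindromic subsequences, interval scheduling, and knapsack use Theorem~\ref{thm:main} as a black box, so they carry over unchanged.
For RNA folding,~\cite[Theorem 4.1]{KY} builds a DAG of quasi-polynomial size and obtains average sensitivity $O(\delta^{-1}\log^7 n)$ in quasi-polynomial time.
Our argument applies to this problem without a reduction, and gives $O(\delta^{-1}\log^3 n)$ in polynomial time (Theorem~\ref{thm:rna}).

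\subsection{Related Work}

The closest work is~\cite{KY}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know.
We keep its outline: recursing on both sides of a random pivot, coupling two runs as long as their pivots agree, charging deletions to an optimal chain, and randomizing a parameter that depends on the input size.
We use none of its lemmas.
Kumabe and Yoshida later used random pivots for Lipschitz continuous shortest paths~\cite{KYLip}, and obtained average sensitivity $O(\delta^{-1}\log\delta^{-1})$ for knapsack by a method specific to that problem~\cite{KYKnap}.

The two tools that we add are also known.
Halving a bound on the length of a path by choosing its midpoint is the recursion of Savitch~\cite{Savitch}.
Its analogue for nested structures, a split into parts of relative size between $1/3$ and $2/3$, goes back to Lewis, Stearns, and Hartmanis~\cite{LSH}.
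Sampling in proportion to a power of a score is the \emph{power mechanism}, studied by Fotakis, Tzamos, and Zampetakis~\cite{FTZ} and by Epasto, Mahdian, Mirrokni, and Zampetakis~\cite{EMMZ}.
It is the exponential mechanism~\cite{MT} applied to the logarithm of the score.
Lemma~\ref{lem:power} is its known approximation guarantee, and Lemma~\ref{lem:pivot} is close in spirit to the analysis of additive scores in~\cite{FTZ}.
We prove both in full.
Our contribution is the observation that these tools together make the pivot rule monotone under deletions, which removes most of the analysis.

\subsection{Technical Overview}

The algorithm of~\cite{KY} scores a vertex $v$ by the weight $r(v)$ of the best chain through it, and samples a pivot with probability proportional to $\exp(r(v)/c)$.
To keep the recursion shallow, it admits only vertices with at most $d$ predecessors and at most $d$ successors.
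A deletion moves the temperature $c$, which depends on the current optimum, and the threshold $d$, which depends on the current size.
It can also make many new vertices admissible.
Every call therefore samples $c$ and $d$ afresh, and the stability of the pivot~\cite[Lemma 2.6]{KY} is proved through six auxiliary lemmas and a further lemma on random parameters.

We make two changes.
\begin{itemize}
    \item We balance the \emph{solution} instead of the graph.
    A call with budget $k$ looks for a chain with fewer than $2^k$ vertices, and it scores $v$ by the best chain with fewer than $2^{k-1}$ vertices on each side of $v$.
    Every vertex is admissible, and the recursion ends after $k$ levels whichever pivots are chosen.
    This eliminates $d$.
    \item We sample in proportion to $r(v)^p$.
    This rule is invariant under scaling, so one exponent $p$ serves every call.
    This eliminates $c$.
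\end{itemize}
A deletion now only lowers the numbers $r(v)^p$.
Hence two runs can be made to choose the same pivot, except with probability equal to the relative decrease of $\sum_v r(v)^p$.
These relative decreases add up to $O(Kp)$ over all deletions.
Each level of the recursion thus costs $O(Kp)$ in average sensitivity and a factor $|V|^{-1/p}$ in weight.
Taking $k\approx\log|V|$ and $p\approx k^2/\delta$ gives the theorem.

\subsection{Organization}

Section~\ref{sec:mwc} contains the whole proof of Theorem~\ref{thm:main}.
Section~\ref{sec:rna} treats RNA folding and is not needed for that theorem.

\section{A Stable-on-average Algorithm for Maximum Weight Chains}\label{sec:mwc}

Let $N=|V|\geq1$.
We assume $\delta<1$, since otherwise we may output the empty chain.
Fix sets $S_1,\dots,S_n\subseteq V$ that cover each vertex at most $K$ times, and write $U^i=U\setminus S_i$ for $U\subseteq V$.

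\subsection{Algorithm Description and Basic Properties}

For $v\in U\subseteq V$, let $U_{-v}$ and $U_{+v}$ be the sets of predecessors and successors of $v$ in $U$.
Let $\OPT_k(U)$ be the maximum weight of a chain in $U$ with fewer than $2^k$ vertices, so that $\OPT_0(U)=0$.
Given $U$ and $k\geq1$, the \emph{score} of $v\in U$ is
\begin{align}
    r(v)=\OPT_{k-1}(U_{-v})+w(v)+\OPT_{k-1}(U_{+v}).\label{eq:score}
\end{align}
By transitivity, $r(v)$ is the maximum weight of a chain in $U$ that contains $v$ and has fewer than $2^{k-1}$ vertices on each side of $v$.

\begin{algorithm}[t]
\caption{Stable-on-average maximum weight chain}\label{alg:main}
\Procedure{$\Rec(U,k,p)$}{
    \lIf{$\OPT_k(U)=0$}{\Return $\emptyset$}
    Sample a pivot $\bar v\in U$ with probability proportional to $r(\bar v)^p$, where $r$ is given by~\eqref{eq:score}\;
    \Return $\Rec(U_{-\bar v},k-1,p)\cup\{\bar v\}\cup\Rec(U_{+\bar v},k-1,p)$\;
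}
\Procedure{$\MWC(G,\delta)$}{
    Sample an integer $m$ uniformly from $\{|V|,\dots,2|V|\}$\;
    \Return $\Rec(V,k_m,p_m)$, where $k_m=\lceil\log_2(m+1)\rceil$ and $p_m=\lceil k_m^2/\delta\rceil$\;
}
\end{algorithm}

Algorithm~\ref{alg:main} outputs a chain, again by transitivity.
The value $\OPT_k(U)$ is computed by the usual DP over the last vertex and the size of a chain.
Every call that samples a pivot adds a new vertex to the output, so there are at most $2N+1$ calls.
Hence the running time is polynomial in the input size and $\delta^{-1}$.

We need two facts about the scores.

\begin{lemma}\label{lem:middle}
For $U\neq\emptyset$ and $k\geq1$, we have $\max_{v\in U}r(v)=\OPT_k(U)$.
In particular, $\Rec$ samples a pivot exactly when some score is positive.
\end{lemma}
\begin{proof}
A chain attaining $r(v)$ has at most $2(2^{k-1}-1)+1<2^k$ vertices.
Conversely, a nonempty chain with fewer than $2^k$ vertices has fewer than $2^{k-1}$ on each side of a middle vertex.
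\end{proof}

For $v\in U^i$, let $r^i(v)$ be the score of $v$ in $U^i$ with the same $k$.
For $v\in U\cap S_i$, put $r^i(v)=0$.

\begin{lemma}\label{lem:drop}
For every $v\in U$, we have $0\leq r^i(v)\leq r(v)$ for all $i$, and $\sum_{i=1}^n(r(v)-r^i(v))\leq 2Kr(v)$.
\end{lemma}
\begin{proof}
The first claim holds because deleting vertices creates no chain.
For the second, let $P$ be a chain attaining $r(v)$.
If $v\notin S_i$, then $P\setminus S_i$ shows that $r(v)-r^i(v)\leq w(P\cap S_i)$.
These indices contribute at most $Kw(P)=Kr(v)$ in total.
There are at most $K$ other indices, and each contributes $r(v)$.
\end{proof}

\subsection{Approximation Ratio}

We first bound the loss in one call.

\begin{lemma}\label{lem:power}
Let $r$ be a nonnegative function, not identically zero, on a set of at most $M$ elements, and let $p\geq1$.
If $\bar v$ is sampled with probability proportional to $r(\bar v)^p$, then $\E[r(\bar v)]\geq M^{-1/p}\max_v r(v)$.
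\end{lemma}
\begin{proof}
Let $T=\sum_v r(v)^{p+1}$.
H\"older's inequality gives $\sum_v r(v)^p\leq M^{1/(p+1)}T^{p/(p+1)}$.
Therefore
\[
    \E[r(\bar v)]=\frac{T}{\sum_v r(v)^p}\geq\left(\frac TM\right)^{1/(p+1)}\geq M^{-1/p}\max_v r(v).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:approx}
For $U\subseteq V$, $k\geq0$ and $p\geq1$, we have $\E[w(\Rec(U,k,p))]\geq N^{-k/p}\OPT_k(U)$.
\end{lemma}
\begin{proof}
We use induction on $k$.
The claim is trivial if $\OPT_k(U)=0$, which includes the case $k=0$.
Otherwise,
\[
    \E[w(\Rec(U,k,p))]\geq N^{-(k-1)/p}\E[r(\bar v)]\geq N^{-k/p}\OPT_k(U),
\]
where the first inequality applies the induction hypothesis to both sides of the pivot, and the second uses Lemmas~\ref{lem:middle} and~\ref{lem:power}.
\end{proof}

\subsection{Average Sensitivity}

The next lemma bounds the total probability, over all deletions, that the pivot has to change.

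\begin{lemma}\label{lem:pivot}
Let $r,r^1,\dots,r^n$ be functions on a finite set such that $0\leq r^i\leq r$ and $\sum_i(r-r^i)\leq Lr$ pointwise.
For $p\geq1$, let $Z=\sum_v r(v)^p$ and $Z^i=\sum_v r^i(v)^p$.
If $Z>0$, then
\[
    \sum_{i=1}^n\left(1-\frac{Z^i}{Z}\right)\leq Lp.
\]
\end{lemma}
\begin{proof}
Since $a^p-b^p\leq pa^{p-1}(a-b)$ for $0\leq b\leq a$, we have
\[
    \sum_{i=1}^n(Z-Z^i)\leq\sum_v p\,r(v)^{p-1}\sum_{i=1}^n\bigl(r(v)-r^i(v)\bigr)\leq LpZ.\qedhere
\]
\end{proof}

Fix $p\geq1$.
Let $h(U)$ be the largest number of vertices in a chain in $U$, and define
\[
    D_i(U,k)=\EM\bigl(\Rec(U,k,p),\Rec(U^i,k,p)\bigr),\qquad D(U,k)=\sum_{i=1}^n D_i(U,k).
\]

\begin{lemma}\label{lem:main}
For $U\subseteq V$ and $k\geq0$, we have $D(U,k)\leq 4Kpk\cdot h(U)$.
\end{lemma}
\begin{proof}
We use induction on $k$.
If $\OPT_k(U)=0$, which includes the case $k=0$, then all the outputs are empty.
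Otherwise, let $Z>0$ and $Z^i$ be as in Lemma~\ref{lem:pivot}, and let $\pi(v)=r(v)^p/Z$ be the distribution of the pivot on $U$.

Fix $i$ and put $q(v)=r^i(v)^p/Z$.
Because $r^i\leq r$ and $Z^i\leq Z$, each of the runs on $U$ and on $U^i$ chooses $v$ with probability at least $q(v)$.
(If $Z^i=0$, then $q=0$.)
We can therefore couple the two pivots so that there are disjoint events, one of probability $q(v)$ for each $v$, on which both runs choose $v$.
On the event for $v$, the first run recurses on $U_{-v}$ and $U_{+v}$, and the second on $(U_{-v})^i$ and $(U_{+v})^i$.
We couple the two left calls optimally and, independently, the two right calls optimally.
On the remaining event, which has probability $1-Z^i/Z$, we use only that two chains in $U$ differ in at most $2h(U)$ vertices.
Since $q\leq\pi$, we obtain
\begin{align}
    D_i(U,k)\leq 2h(U)\left(1-\frac{Z^i}{Z}\right)+\sum_{v\in U}\pi(v)\bigl(D_i(U_{-v},k-1)+D_i(U_{+v},k-1)\bigr).\label{eq:rec}
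\end{align}
The distribution $\pi$ does not depend on $i$.
Summing over $i$ gives
\[
    D(U,k)\leq 4Kp\cdot h(U)+4Kp(k-1)\sum_{v\in U}\pi(v)\bigl(h(U_{-v})+h(U_{+v})\bigr)\leq 4Kpk\cdot h(U).
\]
The first inequality uses Lemmas~\ref{lem:drop} and~\ref{lem:pivot} with $L=2K$, and the induction hypothesis.
The second uses $h(U_{-v})+h(U_{+v})\leq h(U)$, which follows from transitivity.
\end{proof}

It remains to account for the choice of $m$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every choice of $m$ we have $N<2^{k_m}$, so $\OPT_{k_m}(V)$ is the optimal value.
By Lemma~\ref{lem:approx}, the approximation ratio is at least
\[
    N^{-k_m/p_m}\geq 1-\frac{k_m\ln N}{p_m}\geq1-\frac{k_m^2}{p_m}\geq1-\delta.
\]

Now compare the runs on $V$ and on $V^i$, and let $h=h(V)$.
Of the $N+1$ values of $m$ available to the first run, all but at most $2|S_i|$ are also available to the second, which chooses each of them with probability at least $1/(N+1)$.
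Coupling equal values of $m$ gives
\[
    \EM\bigl(\MWC(G,\delta),\MWC(G[V^i],\delta)\bigr)
    \leq\frac{2|S_i|}{N+1}\cdot2h+\E_m\Bigl[\EM\bigl(\Rec(V,k_m,p_m),\Rec(V^i,k_m,p_m)\bigr)\Bigr],
\]
where $m$ is uniform in $\{N,\dots,2N\}$.
Let $\ell=\lceil\log_2(2N+1)\rceil$, so that $k_m\leq\ell$ and $p_m\leq2\ell^2/\delta$.
By $\sum_i|S_i|\leq KN$ and Lemma~\ref{lem:main}, the sum of the right-hand side over $i$ is at most
\[
    4Kh+8Kh\ell^3/\delta\leq12Kh\ell^3/\delta.
\]
This proves~\eqref{eq:explicit}.
Finally, a chain meets an antichain in at most one vertex, so $h\leq n$ when $S_1,\dots,S_n$ are antichains covering $V$.
\end{proof}

\section{RNA Folding}\label{sec:rna}

An instance consists of a string $A_1\cdots A_n$ and a binary relation $\mathcal R$ on its alphabet.
A pair of positions $x<y$ is \emph{admissible} if $(A_x,A_y)\in\mathcal R$.
A \emph{folding} of $U\subseteq[n]=\{1,\dots,n\}$ is a set of admissible pairs in $U$ with distinct endpoints, no two of which interleave as $x<x'<y<y'$.
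The goal is a largest folding of $[n]$.
Positions keep their names when a letter is deleted, so in this section $U^i=U\setminus\{i\}$.

\begin{theorem}\label{thm:rna}
For every $\delta>0$, RNA folding has a polynomial-time randomized $(1-\delta)$-approximation algorithm with average sensitivity $O(\delta^{-1}\log^3 n)$.
\end{theorem}

\subsection{Algorithm Description and Basic Properties}

The size $\OPT(U)$ of a largest folding of $U$ is computable in polynomial time~\cite{NJ}.
We now write $\OPT_k(U)=\min\{\OPT(U),\lfloor(3/2)^k\rfloor\}$.
A pivot is an interval $J=[a,b]$ with $a<b$ in $U$, and its score is
\[
    r(J)=\OPT_{k-1}(U\cap J)+\OPT_{k-1}(U\setminus J).
\]
The procedure $\Fold(U,k,p)$ returns $\emptyset$ if $\OPT(U)=0$.
Otherwise, if $k=0$, it returns one uniformly random admissible pair in $U$.
In the remaining case it samples $J$ with probability proportional to $r(J)^p$ and returns
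\[
    \Fold(U\cap J,k-1,p)\cup\Fold(U\setminus J,k-1,p).
\]
The algorithm samples $m$ uniformly from $\{n,\dots,2n\}$ and calls $\Fold([n],k,p)$ with $k=\lceil\log_{3/2}(m+1)\rceil$ and $p=\lceil k^2/\delta\rceil$.
As before, we assume $\delta<1$.

The output is a folding, because a pair inside $J$ cannot interleave with a pair that has no endpoint in $J$.
The sets at each depth of the recursion are disjoint, so the running time is polynomial.
The following lemma replaces Lemma~\ref{lem:middle}.

\begin{lemma}\label{lem:split}
If $k\geq1$ and $\OPT(U)>0$, then $\max_J r(J)\geq\OPT_k(U)>0$.
\end{lemma}
\begin{proof}
Let $X$ be a folding of $U$ with $t=\OPT_k(U)$ pairs.
If $t=1$, take the interval spanned by its pair.
Suppose that $t\geq2$.
Call an interval \emph{closed} if its ends are endpoints of pairs in $X$ and no pair in $X$ has exactly one endpoint in it.
The interval spanned by $X$ is closed, so there is a minimal closed interval $J=[a,b]$ containing at least $t/3$ pairs of $X$.
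Let $s$ be the number of pairs it contains.

We claim that $s\leq2t/3$.
This is clear if $s=1$.
Otherwise, let $(a,c)\in X$ be the pair at the left end of $J$.
If $c=b$, the other $s-1$ pairs span a smaller closed interval, so $s\leq2(s-1)<2t/3$.
If $c<b$, the pairs in $J$ are divided between two smaller closed intervals, namely $[a,c]$ and the span of the rest, so again $s<2t/3$.

Thus both $s$ and $t-s$ are at most $2t/3\leq(3/2)^{k-1}$, and $r(J)\geq s+(t-s)=t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rna}}

There are at most $n^2$ pivots, and $\Fold(U,0,p)$ has exactly $\OPT_0(U)$ pairs.
By Lemmas~\ref{lem:power} and~\ref{lem:split} and induction on $k$, we have $\E|\Fold(U,k,p)|\geq n^{-2k/p}\OPT_k(U)$.
In the initial call, $n<(3/2)^k$.
Hence $\OPT_k([n])=\OPT([n])$ and $2\ln n\leq k$, and the approximation ratio is at least $1-k^2/p\geq1-\delta$.

For the sensitivity, let $r^i(J)$ be the score of $J=[a,b]$ in $U^i$, with $r^i(J)=0$ for $i\in\{a,b\}$.
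Clearly $0\leq r^i\leq r$.
Fix foldings of $U\cap J$ and $U\setminus J$ attaining $r(J)$.
Deleting $i\notin\{a,b\}$ destroys at most one of their pairs, and does so only if $i$ is one of their $2r(J)$ endpoints.
The indices $a$ and $b$ each contribute $r(J)$, so $\sum_i(r(J)-r^i(J))\leq4r(J)$.

Define $D(U,k)$ as before with $\Fold$ in place of $\Rec$.
It vanishes if $\OPT(U)=0$, so assume $\OPT(U)>0$.
For $k=0$, we need to resample the random pair only when $i$ is one of its two endpoints.
Thus $D(U,0)\leq4\leq4p|U|$.
For $k\geq1$, two foldings of $U$ differ in at most $|U|$ pairs, so the coupling behind~\eqref{eq:rec} and Lemma~\ref{lem:pivot} with $L=4$ give
\[
    D(U,k)\leq4p|U|+\E_J\bigl[D(U\cap J,k-1)+D(U\setminus J,k-1)\bigr],
\]
where $J$ is the pivot chosen on $U$.
By induction, $D(U,k)\leq4p(k+1)|U|$.

Finally, the values of $m$ for $[n]$ and $[n]^i$ can be coupled to agree except with probability at most $2/(n+1)$.
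A disagreement costs at most $n$, so it adds at most $2$ to each distance.
The average sensitivity is therefore at most $2+\max_m4p(k+1)=O(\delta^{-1}\log^3 n)$.\qed

\end{document}
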